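\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\def\I{\mathbb I}
\def\OO{\mathcal O}
\def\X{\mathcal X}
\def\g{\mathfrak g}
\def\sK{\mathsf K}
\def\ord{\mathrm{ord}}
\def\Sp{\mathrm{Sp}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Lie{\mathrm{Lie}}
\def\Frac{\mathrm{Frac}}
\def\Pf{\mathrm{Pf}}
\def\trdeg{\mathrm{tr.deg}}
\def\t{\mathrm t}
\begin{document}

\title{The ring of Hecke covariant $\delta$-modular forms on $\mathcal A_g$ and on Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf ABSTRACT.} Let $p$ be a prime, let $R=W(\overline{\mathbb F}_p)$, and let $K=R[\frac1p]$. Buium and Vasiu built a quotient of $\mathcal A_g$ by the prime to $p$ Hecke correspondences out of the ring $\I_g$ of Hecke covariant Siegel $\delta$-modular forms, and they computed the asymptotic transcendence degree of this ring. We determine the ring itself, for all $g$ and $p$. Over $K$, its part of order $\leq r$ is the ring of $\Sp_{2g}$-invariants of $r+1$ Lagrangians, and integrality is an explicit condition on a $\delta$-polynomial. We deduce generators over $K$, the ranks of all graded pieces, and the exact transcendence degrees in characteristics $0$ and $p$. We also show that the quotient generically classifies polarized $p$-divisible groups up to isogeny. The key result holds as well for Shimura varieties of Hodge type with hyperspecial level at an odd prime: every Hecke covariant form is a regular function of the matrix of the crystalline Frobenius and of its Frobenius twists.

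\medskip\noindent{\bf KEY WORDS:} abelian scheme, $\delta$-modular form, Hecke correspondence, invariant, jet space, Lagrangian, Pfaffian, Shimura variety, and transcendence degree.

\medskip\noindent{\bf MSC 2020:} 11F46, 11F85, 11G18, 14G35, 14L24, 15A72.

\section{Introduction}

\subsection{Motivation}
Throughout, $k=\overline{\mathbb F}_p$, $R=W(k)$, $K=R[\frac1p]$, $\phi$ is the Frobenius lift, and $n=\frac{g(g+1)}2$.

Hecke orbits in $\mathcal A_g$ are too large for a useful quotient to exist among schemes. A non-trivial quotient appears once functions may involve the Fermat quotient operator $\delta(x)=(\phi(x)-x^p)/p$. It is governed by the ring $\I_g=\bigcup_r\I_g^r$ of Hecke covariant Siegel $\delta$-modular forms, filtered by order. Such forms were first studied for $g=1$ in \cite{Bu00,Ba,Bu05} and for general $g$ in \cite{BB}.

Buium and Vasiu \cite{BV} described, up to torsion, the larger ring $\I_{g,\ord}$ of forms defined on the ordinary locus. For $\I_g$ they constructed enough elements to prove that, for $r\geq4$,
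\begin{equation}\label{old}
(r-3)n+r+g-1\ \leq\ \trdeg_R(\I_g^r)\ \leq\ rn-g^2+r+1,\qquad \trdeg_{\I_g}(\I_{g,\ord})\leq n+2
\end{equation}
(see \cite{BV}, Thm.~7 and Cor.~18). From this they deduced that $\I_g$ has asymptotic transcendence degree $n+1$, which settled the main problem of \cite{BB} (see \cite{BV}, Thm.~8). Their upper bound is just the size of the ordinary ring. To our knowledge (\ref{old}) has not been improved, and it does not decide whether the two rings have different fraction fields.

The problems listed in \cite{BV}, Subsect.~1.4 ask for generators, ranks and exact transcendence degrees, and for an extension to other Shimura varieties. All of these require knowing which ordinary forms extend to the whole of $\mathcal A_g$. We answer this question.

\subsection{Strategy}
The Hodge filtration $L_0$ of an abelian scheme and its images $L_1,\ldots,L_r$ under the iterates of the crystalline Frobenius are Lagrangians in de Rham cohomology. Their symplectic invariants give Hecke covariant forms. We show in two steps that there are no others.

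\medskip\noindent{\bf 1.} The Gauss--Manin connection yields global vector fields $D_\eta$ on the $p$-jet spaces of a frame bundle, which move all the $L_i$ together. Near a supersingular point these vector fields are approximated by Hecke correspondences. Hence they kill every covariant form.

\smallskip\noindent{\bf 2.} At a canonical lift all the $L_i$ coincide. An invariant formal function near such a configuration is the germ of a global algebraic invariant.

\medskip
Several ingredients have precedents. For $g=1$ the $D_\eta$ are related to the $\delta$-Serre operators of \cite{Ba,Bu05,BM}, and the failure of certain ordinary forms to extend over the supersingular points is proved in \cite{Bu05}, Thm.~8.83. Trivializing the tangent bundle of a frame bundle by the Gauss--Manin connection is the method of \cite{Fo}. Step 1 adapts the local stabilizer principle of Chai and Oort \cite{CO} and the equivariance of crystalline period maps \cite{RZ}. Pfaffian generators are familiar from the invariant theory of symmetric quivers \cite{LZ,Sa}.

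\subsection{Results}
First, we determine the Hecke covariant $\delta$-modular forms of every order and of every algebraic weight, scalar or vector valued, on Siegel varieties and, for $p>2$, on Shimura varieties of Hodge type (Theorems \ref{T1} and \ref{T2}).

Second, we describe $\I_g$ together with its $R$-structure (Theorem \ref{T3}). In particular, (\ref{old}) is replaced by the equalities
$$\trdeg_R(\I_g^r)=(r-3)n+r+g+1\quad(r\geq3),\qquad \trdeg_{\I_g}(\I_{g,\ord})=n$$
(Theorem \ref{T4}). The possibility raised in \cite{BV}, Rm.~15, that the lower bound in (\ref{old}) is attained, therefore never occurs. We also answer the questions on finite generation, on weights, and on transcendence degrees modulo $p$ in \cite{BV}, Rms.~8, 14 to 17 and 24.

Third, we identify the general fibers of the quotient map (Theorem \ref{T5}).

\subsection{Open problems}
We describe the $R$-algebra $\I_g^r$ explicitly and prove that it is finitely generated after inverting $p$. We do not know whether it is finitely generated over $R$. We also do not treat Shimura varieties of abelian type, or non-Siegel varieties of Hodge type for $p=2$.

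\subsection{Plan of the paper}
Section \ref{S2} contains the definitions and statements, and Section \ref{S3} the proofs. The invariant theory is collected in Section \ref{S4}, which does not depend on Section \ref{S3}.

\section{Main concepts and results}\label{S2}

\subsection{Concepts of $\delta$-geometry}
For a smooth separated $R$-scheme $Z$ of finite type, let $J^r(Z)$ be its $r$-th $p$-jet space \cite{Bu95} and put $\OO^r(Z):=\OO(J^r(Z))\otimes_RK$. An element of $\OO^r(Z)$ is determined by the function $Z(R)\to K$ it induces (\cite{Bu05}, Prop.~3.19). We identify the two.

For a symmetric $g\times g$ matrix $\Xi$ of indeterminates, let $R[\Xi,\Xi',\ldots]$ be the ring of $\delta$-polynomials in its entries. Thus $\phi(\Xi)=\Xi^p+p\Xi'$ entrywise, and
$$K[\Xi,\phi(\Xi),\ldots,\phi^{r-1}(\Xi)]=K[\Xi,\Xi',\ldots,\Xi^{(r-1)}].$$

\subsection{Concepts of $\delta$-invariant theory}

\subsubsection{Siegel $\delta$-modular forms}
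We follow \cite{BV}, Subsect.~2.3. Let $S=\bigcup_jS^j$ run through the filtered $\delta$-rings over $R$ with each $S^j$ flat and $p$-adically complete. Consider triples $(A,\theta,\omega)$ formed by a principally polarized abelian scheme of relative dimension $g$ over $S^0$ and a column basis of its $1$-forms. Let $M_g^r$ be the $R$-algebra of functorial rules $f$ that attach an element of $S^r$ to each isomorphism class of triples.

Let $\tau$ be an algebraic representation of $\GL_g^{r+1}$ on a finite dimensional $K$-vector space $E$. Assume that a diagonally embedded scalar $c$ acts as $c^{2s}$, with $s\in\mathbb Z$. Let $\I_g^r(\tau)$ be the space of $f\in M_g^r\otimes_RE$ such that
\begin{align}
f(A,\theta,\lambda\omega)&=\tau(\lambda,\phi(\lambda),\ldots,\phi^r(\lambda))\,f(A,\theta,\omega),\label{wt}\\
f(A_2,\theta_2,\omega_2)&=d^{-s}f(A_1,\theta_1,\omega_1).\label{cov}
\end{align}
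Here $\lambda\in\GL_g(S^0)$, and (\ref{cov}) is required whenever there is an isogeny $u:A_1\to A_2$ with $u^*\theta_2=d\theta_1$, $d\in\mathbb N\setminus p\mathbb N$, and $u^*\omega_2=\omega_1$.

For $m=(m_0,\ldots,m_r)\in\mathbb Z^{r+1}$ put $|m|:=\sum m_i$ and $w_m:=-\sum m_i\phi^i$. The $R$-module $\I_g^r(w_m)$ consists of the $f\in M_g^r$ that satisfy (\ref{wt}) and (\ref{cov}) for $\tau=\prod\det(\lambda_i)^{m_i}$ and $s=g|m|/2$. It is $0$ by convention if $g|m|$ is odd. Put $\I_g^r:=\bigoplus_m\I_g^r(w_m)$. Allowing only ordinary $A$ defines $\I^r_{g,\ord}$.

Let $\Phi$ be the crystalline Frobenius of $H^1_{\rm dR}(A)$. The basic forms of \cite{BB} are the matrices $f^i:=p^{-1}\langle\Phi^i\omega,\omega^\t\rangle_\theta$. They satisfy (\ref{cov}) with $s=1$.

Let $Q=(Q^{ij})_{0\leq i,j\leq r}$ be the generic skew-symmetric matrix with $g\times g$ blocks whose diagonal blocks $Q^{ii}$ are zero. Put
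$$\mathbb B^r:=K[Q]/(\text{Pfaffians of the principal submatrices of size }2g+2).$$
The group $\GL_g^{r+1}$ acts by $Q^{ij}\mapsto\lambda_iQ^{ij}\lambda_j^\t$. As $H^1_{\rm dR}(A)$ has rank $2g$, there is a $K$-algebra homomorphism
$$\diamondsuit:\mathbb B^r\to M_g^r\otimes_RK,\qquad Q^{ij}\mapsto\langle\Phi^i\omega,\Phi^j\omega^\t\rangle_\theta=p^{j+1}\phi^j(f^{i-j})\quad(i>j).$$

\subsubsection{Forms on Shimura varieties}
We consider two cases.

\medskip\noindent{\bf (S)} The prime $p$ is arbitrary, and $(\X_\sK)$ is the tower over $R$ of Siegel moduli schemes with level prime to $p$. Here $V=\mathbb Z_p^{2g}$ with its standard alternating form $\psi$, and $G=\mathrm{GSp}(V,\psi)$.

\smallskip\noindent{\bf (H)} The prime $p$ is odd, and $(\X_\sK)$ is the tower over $R$ of integral canonical models of a Shimura variety of Hodge type with hyperspecial level at $p$ \cite{Ki10}. The reductive $\mathbb Z_p$-model $G\subset\GL(V)$ of its group is the stabilizer of a family of tensors, and $V$ is dual to the lattice of the Hodge embedding.

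\medskip
In both cases $\sK$ runs through the sufficiently small compact open subgroups of the prime to $p$ Hecke group $\mathcal H$. This group acts on $\X:=\varprojlim\X_\sK$, and it acts through prime to $p$ quasi-isogenies on the universal abelian scheme $A$.

Put $\g:=\Lie(G)$ and fix a Borel pair $T\subset B\subset G$ over $\mathbb Z_p$. Let $\mu$ be the dominant cocharacter of $T_R$ of the type of the Hodge filtration, and let $L\subset V_R$ be its weight $1$ part. Let $P\supset B_R$ be the stabilizer of $L$, and put $P_i:=\phi^i(P)_K\supset B_K$.

A {\it frame} is an isomorphism $e:V\otimes\OO\to H^1_{\rm dR}(A)$ that maps $L$ onto the Hodge bundle and respects the $G$-structure. The last condition means that $e$ is a symplectic similitude in case (S), and that it matches the tensors in case (H). Frames form a $P$-torsor $Y_\sK\to\X_\sK$, and $\mathcal H$ acts on $Y:=\varprojlim Y_\sK$. For $y\in Y(R)$ let $b(y)\in G(K)$ be the matrix of Frobenius, so that $\Phi\circ e(y)=e(y)\circ b(y)\phi$. Put
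$$b_0:=1,\qquad b_i:=b\,\phi(b)\cdots\phi^{i-1}(b).$$

Let $\rho$ be an algebraic representation of $P_0\times\cdots\times P_r$ on a finite dimensional $K$-vector space $E$. A {\it Hecke covariant form of order $\leq r$ and weight $\rho$} is an element $f\in\OO^r(Y_\sK)\otimes_KE$, for some $\sK$, such that
$$f(yh)=\rho(h,\phi(h),\ldots,\phi^r(h))^{-1}f(y),\qquad f(ya)=f(y)$$
for all $y\in Y(R)$, $h\in P(R)$ and $a\in\mathcal H$. Let $\I^r(\rho)$ be the space of these forms, viewed as functions on $Y(R)$.

Let $\mathbb J^r(\rho)$ be the space of regular maps $F:G_K^r\to E$ such that
\begin{equation}\label{eqv}
F(h_0^{-1}\beta_1h_1,\ldots,h_0^{-1}\beta_rh_r)=\rho(h_0,\ldots,h_r)^{-1}F(\beta_1,\ldots,\beta_r),\qquad h_i\in P_i.
\end{equation}
This is the space of $G$-invariant sections of the vector bundle defined by $\rho$ on the projective variety $\prod_{i=0}^rG_K/P_i$.

\subsection{Main results}

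\begin{thm}\label{T1}
In cases (S) and (H), for all $r$ and $\rho$, the rule $F\mapsto F(b_1,\ldots,b_r)$ is an isomorphism $\mathbb J^r(\rho)\to\I^r(\rho)$.
\end{thm}

\begin{thm}\label{T2}
For all $p$, $g$, $r$ and $\tau$, the map $\diamondsuit$ is an isomorphism from the space of $F\in\mathbb B^r\otimes_KE$ with $F(\lambda\cdot Q)=\tau(\lambda)F(Q)$ for all $\lambda\in\GL_g^{r+1}$ onto $\I_g^r(\tau)$.
\end{thm}

Let $V_l$ be the space of sections of the $l$-th power of the Pl\"ucker bundle on the Lagrangian Grassmannian. For $l\geq0$ it is the irreducible $\Sp_{2g}$-module of highest weight $(l,\ldots,l)$, and for $l<0$ it is $0$.

Let $m\geq0$ with $g|m|$ even. Choose a map $\chi:\{1,\ldots,|m|\}\to\{0,\ldots,r\}$ that takes each value $i$ exactly $m_i$ times, and a symmetric matrix $(\Lambda_{uv})$ of indeterminates. Put
$$\Pf_m:=\Pf\big((\Lambda_{uv}Q^{\chi(u)\chi(v)})_{1\leq u,v\leq|m|}\big)\in\mathbb B^r[\Lambda].$$
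Finally, for $F\in\mathbb B^r$ let $F^\natural$ be the $\delta$-polynomial over $K$ obtained by substituting
\begin{equation}\label{nat}
Q^{ij}=\sum_{l=j}^{i-1}p^{i+j-l}\phi^l(\Xi)\qquad(i>j).
\end{equation}

\begin{thm}\label{T3}
The following three properties hold:

\smallskip{\bf (a)} There are isomorphisms of graded $K$-algebras
$$\I_g^r\otimes_RK\ \simeq\ (\mathbb B^r)^{\SL_g^{r+1}}\ \simeq\ \bigoplus_{m\geq0}(V_{m_0}\otimes\cdots\otimes V_{m_r})^{\Sp_{2g}}.$$
This algebra is a finitely generated unique factorization domain. The rank of $\I_g^r(w_m)$ is $\dim(V_{m_0}\otimes\cdots\otimes V_{m_r})^{\Sp_{2g}}$. In particular, it is $0$ if some $m_i<0$.

\smallskip{\bf (b)} For $m\geq0$ with $g|m|$ even, the space $\I_g^r(w_m)\otimes_RK$ is spanned by the images under $\diamondsuit$ of the coefficients of $\Pf_m$.

\smallskip{\bf (c)} An element $\diamondsuit(F)$ of $\I_g^r(w_m)\otimes_RK$ lies in $\I_g^r(w_m)$ if and only if $F^\natural\in R[\Xi,\Xi',\ldots,\Xi^{(r-1)}]$.
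\end{thm}

\begin{thm}\label{T4}
The following three properties hold:

\smallskip{\bf (a)} The transcendence degree of $\I_g^r$ over $R$ is $1$ for $r=1$, is $3$ for $r=2$, and for $r\geq3$ is
$$(r+1)(n+1)-g(2g+1)=(r-3)n+r+g+1.$$

\smallskip{\bf (b)} We have $\trdeg_{\I_g}(\I_{g,\ord})=n$.

\smallskip{\bf (c)} If $\I$ is $\I^r_g$ or $\I^r_{g,\ord}$, with $r\geq1$, then $\trdeg_k(\I\otimes_Rk)=\trdeg_R(\I)$.
\end{thm}

\begin{cor}\label{C1}
The following three properties hold:

\smallskip{\bf (a)} The $K$-algebra $\I_g\otimes_RK$ is not generated by finitely many elements and their images under the powers of $\phi$.

\smallskip{\bf (b)} The monoid of weights of non-zero elements of $\I_g$ is generated by the $-\phi^i-\phi^j$ with $i\neq j$ if and only if $g$ is odd.

\smallskip{\bf (c)} Over $K$, the Hecke covariant size $g$ forms of \cite{BV}, Def.~22 are the multiples of $\diamondsuit(Q^{ij})$ in weight $(\phi^i,\phi^j)$ and the multiples of the identity matrix in weight $\pm(\phi^i,-\phi^i)$. They are $0$ in all other weights.
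\end{cor}

\begin{thm}\label{T5}
There is a non-zero homogeneous form $\Delta\in\I_g^4$ with the following property. Let $x=(A,\theta,\omega)$ and $x'=(A',\theta',\omega')$ be triples over $R$ with $\Delta(x)\neq0$, and let $r\geq5$. Then the following statements are equivalent:

\smallskip{\bf (i)} There are $c_0,\ldots,c_r\in\overline K^\times$ such that $f(x')=c_0^{m_0}\cdots c_r^{m_r}f(x)$ for all $m$ and all $f\in\I_g^r(w_m)$.

\smallskip{\bf (ii)} There is an isogeny between $A[p^\infty]$ and $A'[p^\infty]$ over $R$ that respects the polarizations up to a factor in $\mathbb Q_p^\times$.
\end{thm}

\section{Proofs of the main results}\label{S3}

Subsections \ref{S31} to \ref{S34} prove Theorem \ref{T1}. The remaining subsections specialize it to $\mathcal A_g$.

\subsection{Known properties of the towers}\label{S31}
Define the connection form $\vartheta$ on $Y_\sK$ by $\nabla e=e\vartheta$. We will use the following five facts.

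\medskip{\bf (SAX1)} The form $\vartheta$ identifies the tangent bundle of the generic fiber of $Y_\sK$ with $\g\otimes\OO$. Moreover, $b(y)\in G(K)$ for all $y\in Y(R)$.

\smallskip{\bf (SAX2)} The formal neighborhood of each $x\in\X_\sK(k)$ embeds into the deformation space of $A_x[p^\infty]$.

\smallskip{\bf (SAX3)} The image of each $\mathcal H$-orbit in $\X(k)$ meets every connected component of $\X_{\sK,k}$.

\smallskip{\bf (SAX4)} There are $x\in\X(k)$ and a connected reductive $\mathbb Q$-group $I$ of self-quasi-isogenies of $A_x$ with the following two properties. For each $y\in Y(R)$ above $x$, the endomorphisms $e(y)^{-1}\xi^*e(y)$ with $\xi\in\Lie(I)$ span $\g_K$. Each prime to $p$ quasi-isogeny in $I(\mathbb Q)$ is induced by an element of $\mathcal H$ that fixes $x$.

\smallskip{\bf (SAX5)} There is $y\in Y(R)$ with $b(y)\in T(K)$.

\medskip\noindent
Here and below, the de Rham cohomology of a lift to $R$ of $A_x$ is identified with $H^1_{\rm crys}(A_x/R)$.

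In case (S), the first three facts follow from the Kodaira--Spencer isomorphism, the Serre--Tate theorem, and the irreducibility of $\mathcal A_{g,k}$ (see \cite{FC,Ka}). For (SAX4), take a power of a supersingular elliptic curve, and let $I$ be its group of similitudes for the Rosati involution. The endomorphism algebra has dimension $4g^2$, so $\Lie(I)$ spans $\g_K$. The required Hecke element is the action of the quasi-isogeny on the prime to $p$ level structure. For (SAX5), take the canonical lift of an ordinary point. It has a frame with $b=\mu(p)$.

In case (H), (SAX1) and (SAX2) follow from \cite{Ki10}, Sect.~2.3; the assertion on tangent bundles can be read off from the complex uniformization. Fact (SAX3) follows from \cite{Ki10}, Lem.~2.2.5 and \cite{MP}, Cor.~4.1.11. For (SAX4), take a basic point, which exists by \cite{Lee}, and the group $I$ of tensor preserving self-quasi-isogenies. Then $I_{\mathbb Q_p}$ is the full automorphism group of the basic $G$-isocrystal, and this group becomes $G$ over $K$ (see \cite{Ki17}, Cor.~2.3.2 and \cite{XZ}, 7.2.14). The assertion on Hecke elements follows from \cite{Ki17}, Cor.~1.3.11. For (SAX5), take the canonical lift of a $\mu$-ordinary point. It has a frame with $b=\phi(\mu)(p)$ (see \cite{Wo}, Thm.~1.1 and \cite{SZ}, proof of Thm.~3.5).

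\subsection{Calculus on jet spaces}
Let $Z\subset Y_\sK$ be an affine open subscheme with non-empty connected special fiber and with \'etale coordinates $t=(t_1,\ldots,t_N)$. By \cite{Bu95}, Prop.~1.4, the ring $\OO(J^r(Z))$ is the $p$-adic completion of $\OO(Z)[t',\ldots,t^{(r)}]$. Hence $C:=\OO^r(Z)$ is a noetherian domain.

The difference $\phi^i(t)-p^it^{(i)}$ is a polynomial in $t,\ldots,t^{(i-1)}$. So the elements $d\phi^i(t_l)$, for $0\leq i\leq r$ and $1\leq l\leq N$, form a basis of the continuous differentials of $C$. The completion $\widehat C_y$ of $C$ at a point $y\in Z(R)$ is the ring of power series over $K$ in the $\phi^i(t_l-t_l(y))$. The Taylor series in $\widehat C_y$ of an element of $C$ converges near $y$ and computes its values there.

\begin{lemma}\label{L1}
Let $f\in\OO^r(Y_\sK)$ and $y\in Y_\sK(R)$. Assume that $f$ vanishes on a $p$-adic neighborhood of $y$, or that its Taylor series at $y$ is zero. Then $f$ vanishes at all points above the connected component of $\X_{\sK,k}$ determined by $y$.
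\end{lemma}

\begin{proof}
Assume that $f$ vanishes near $y$, and let $F$ be the lowest homogeneous part of its Taylor series. Evaluate $f$ at $t=t(y)+p^\ell z$ and let $\ell\to\infty$. This gives $F(z,\phi(z),\ldots,\phi^r(z))=0$ for all $z\in K^N$. These tuples form a $\mathbb Q_p$-subspace of $K^{N(r+1)}$, which spans over $K$ by the linear independence of the $\phi^i$. They are therefore Zariski dense, and $F=0$.

So in both cases the Taylor series vanishes, and $f=0$ in $C$ by Krull's theorem. As $P$ is connected, the part of $Y_{\sK,k}$ above the given component is irreducible. Any two charts $Z$ that meet it therefore overlap in the special fiber, and the lemma follows.
\end{proof}

Write $\vartheta=\sum_l\eta_l\,dt_l$ and put $\vartheta_i:=\sum_l\phi^i(\eta_l)\,d\phi^i(t_l)$. This does not depend on the coordinates. By (SAX1), the forms $\vartheta_0,\ldots,\vartheta_r$ identify the continuous $K$-derivations of $C$ with $(\g\otimes C)^{r+1}$. For $\eta\in\g\otimes C$, let $\partial_i(\eta)$ be the derivation on which $\vartheta_i$ takes the value $\eta$ and the other $\vartheta_j$ vanish.

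\begin{lemma}\label{L2}
Let $y_\ell\to y$ in $Z(R)$. Assume that $p^{-\ell}(t(y_\ell)-t(y))$ tends to a tangent vector $z$, and put $\eta:=\vartheta_y(z)\in\g_K$. Then for every $f\in C$ we have
$$\lim_{\ell\to\infty}p^{-\ell}\big(f(y_\ell)-f(y)\big)=\sum_{i=0}^r\big(\partial_i(\phi^i(\eta))f\big)(y).$$
\end{lemma}

\begin{proof}
As $\phi$ is continuous and fixes $p$, the limit is the value of $df$ on the tangent vector with coordinates $(z,\phi(z),\ldots,\phi^r(z))$. The value of $\vartheta_i$ on this vector is $\phi^i(\eta)$.
\end{proof}

\begin{lemma}\label{L3}
We have $b_i\in G(\OO^i(Y_\sK))$. For $a\in\mathcal H$ and $h\in P(R)$ we have
\begin{equation}\label{db}
b_i(ya)=b_i(y),\qquad b_i(yh)=h^{-1}b_i(y)\phi^i(h),\qquad db_i=b_i\vartheta_i-\vartheta_0b_i.
\end{equation}
\end{lemma}

\begin{proof}
Modulo $p$, the map $\phi:\OO(Z)\to\OO(J^1(Z))$ is the inclusion composed with the absolute Frobenius. So the relative Frobenius of $A$ modulo $p$ induces a horizontal map $\phi^*H^1_{\rm dR}(A)\to H^1_{\rm dR}(A)$ over $J^1(Z)$, which is invertible after inverting $p$. Its matrix in the frames $\phi^*e$ and $e$ takes the value $b(y)$ at $y$. It lies in $G(\OO^1(Z))$ because all its values lie in $G(K)$.

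Horizontality reads $db+\vartheta_0b=b\vartheta_1$. Applying powers of $\phi$ and using the Leibniz rule gives the third formula. The first formula holds because quasi-isogenies commute with Frobenius. The second is a change of basis.
\end{proof}

For $\eta\in\g\otimes C$ we define the {\it $\delta$-Serre operator}
$$D_\eta:=\sum_{i=0}^r\partial_i(b_i^{-1}\eta b_i).$$
By (\ref{db}), the $D_\eta$ are exactly the continuous $K$-derivations of $C$ that kill $b_1,\ldots,b_r$. For $\eta\in\g_K$ they glue to derivations of $\OO^r(Y_\sK)$.

\subsection{Basic points}

\begin{prop}\label{P1}
If $f\in\OO^r(Y_\sK)$ is $\mathcal H$-invariant as a function on $Y(R)$, then $D_\eta f=0$ for all $\eta\in\g_K$.
\end{prop}

\begin{proof}
The property of $x$ in (SAX4) is preserved by $\mathcal H$. By (SAX3) and Lemma \ref{L1}, it therefore suffices to prove that $(D_\eta f)(y)=0$ for every $y\in Y(R)$ above such a point $x$. By $K$-linearity we can assume that $\eta=e(y)^{-1}\xi^*e(y)$ with $\xi\in\Lie(I)$.

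{\it Step 1: a sequence of Hecke translates.} The group $I$ is unirational over $\mathbb Q$ (\cite{Bo}, Thm.~18.2). So there is a rational map from an affine space to $I$ that is smooth at a rational point. After a translation we can assume that this point maps to $1$. Restricting to a line, we get a rational curve in $I$ through $1$ with tangent vector $\xi$. Its value at $p^\ell$ is an element $\gamma_\ell\in I(\mathbb Q)$ with
$$\gamma_\ell=1+p^\ell\xi+O(p^{2\ell})\quad\text{in }\mathrm{End}(A_x)\otimes\mathbb Q_p.$$

For large $\ell$, the element $\gamma_\ell$ is a prime to $p$ quasi-isogeny. By (SAX4) there is a Hecke translate $y_\ell$ of $y$ above $x$ with the following property: the deformation $A_{y_\ell}[p^\infty]$ is obtained from $A_y[p^\infty]$ by twisting the identification of the special fiber by $\gamma_\ell$, and $e(y_\ell)=\gamma_\ell^*e(y)$. Thus
\begin{equation}\label{per}
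f(y_\ell)=f(y),\qquad e(y)^{-1}e(y_\ell)=1+p^\ell\eta+O(p^{2\ell}).
\end{equation}

{\it Step 2: the translates converge.} Let $y'\in Y_\sK(R)$ be close to $y$ and put $\epsilon:=t(y')-t(y)$. The crystalline identification of the two de Rham cohomology groups is given by the Taylor series of the connection:
\begin{equation}\label{tay}
e(y')=\sum_\alpha\frac{\epsilon^\alpha}{\alpha!}(\nabla_{\partial/\partial t}^\alpha e)(y)=e(y)\big(1+\vartheta_y(\epsilon)+O(|\epsilon|^2)\big).
\end{equation}
The error estimate holds for all $p$ once $\epsilon\equiv0\bmod p^2$, since $v_p(\alpha!)\leq|\alpha|-1$ for $\alpha\neq0$.

Fix $j\geq1$. By Drinfeld's rigidity lemma (\cite{Ka}, Lem.~1.1.3), there is a power of $p$ whose product with any endomorphism of $A_x[p^\infty]$ lifts to $A_y[p^\infty]$ modulo $p^j$. So, for large $\ell$, the automorphism $\gamma_\ell$ lifts modulo $p^j$, and the two deformations agree modulo $p^j$. By (SAX2), the images $x_\ell\in\X_\sK(R)$ of the $y_\ell$ converge to the image of $y$.

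Choose a section $\sigma$ of $Y_\sK$ through $y$ over the formal neighborhood of $x$, and write $y_\ell=\sigma(x_\ell)h_\ell$ with $h_\ell\in P(R)$. Both $e(\sigma(x_\ell))$ and $e(y_\ell)$ tend to $e(y)$, by (\ref{tay}) and (\ref{per}). Hence $h_\ell\to1$, and $y_\ell\to y$ in $Y_\sK(R)$.

{\it Step 3: differentiation.} Put $\epsilon_\ell:=t(y_\ell)-t(y)$. Comparing (\ref{per}) with (\ref{tay}) gives
$$\vartheta_y(\epsilon_\ell)+O(|\epsilon_\ell|^2)=p^\ell\eta+O(p^{2\ell}).$$
As $\vartheta_y$ is invertible and $\epsilon_\ell\to0$, we get $p^{-\ell}\epsilon_\ell\to\vartheta_y^{-1}(\eta)$. Lemma \ref{L2} and (\ref{per}) now give
$$\sum_{i=0}^r\big(\partial_i(\phi^i(\eta))f\big)(y)=0.$$
Finally, $\xi^*$ commutes with $\Phi$, so $\phi^i(\eta)=b_i(y)^{-1}\eta\,b_i(y)$. The sum above is therefore $(D_\eta f)(y)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S34}
By Lemma \ref{L3}, the rule maps $\mathbb J^r(\rho)$ into $\I^r(\rho)$. Choose $y$ as in (SAX5). As $T$ is stable under $\phi$, the point $\mathbf c:=(b_1(y),\ldots,b_r(y))$ lies in $T(K)^r$.

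For $1\leq i\leq r$ we have $b_i^{-1}db_i=\vartheta_i-b_i^{-1}\vartheta_0b_i$. Together with $\vartheta_0$, these forms trivialize the cotangent bundle. Hence $(b_1,\ldots,b_r)$ makes $\widehat C_y$ a power series ring in $\dim G$ variables over the completed local ring $\widehat\OO_{\mathbf c}$ of $G_K^r$ at $\mathbf c$. This proves injectivity.

Now let $f\in\I^r(\rho)$. By (\ref{db}), the partial derivatives with respect to the $\dim G$ extra variables are $\widehat C_y$-linear combinations of the $D_\eta$ with $\eta\in\g_K$. They kill $f$ by Proposition \ref{P1}. As $K$ has characteristic $0$, we get
$$f=F(b_1,\ldots,b_r)\quad\text{in }\widehat C_y\otimes E,\qquad\text{for some }F\in\widehat\OO_{\mathbf c}\otimes E.$$

Let $\rho_i$ be the restriction of $\rho$ to $P_i$. For $\eta\in\Lie(P)$ and any $y'\in Z(R)$, apply Lemma \ref{L2} to the sequence $y'\exp(p^\ell\eta)$. The weight condition gives
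$$\sum_{i=0}^r\big(\partial_i(\phi^i(\eta))+d\rho_i(\phi^i(\eta))\big)f=0.$$
Replace $\eta$ by $c\eta$ with $c\in R$, and use the linear independence of the $\phi^i$. It follows that $\partial_i(\eta)f=-d\rho_i(\eta)f$ for each $i$ and each $\eta\in\Lie(P_i)$.

By (\ref{db}), for $i\geq1$ the derivation $\partial_i(\eta)$ sends $b_i$ to $b_i\eta$ and kills the other $b_j$. The derivation $\partial_0(\eta)$ sends $b_j$ to $-\eta b_j$ for all $j\geq1$. So $F$ satisfies the infinitesimal form of (\ref{eqv}). By Proposition \ref{P2} below, $F$ is the germ of an element of $\mathbb J^r(\rho)$.

The difference $f-F(b_1,\ldots,b_r)$ is $\mathcal H$-invariant and has zero Taylor series at $y$. It vanishes by Lemma \ref{L1} and (SAX3). \qed

\subsection{Proofs of Theorem \ref{T2} and Theorem \ref{T3} (a) and (b)}
An equivariant $F$ is homogeneous of degree $s$ in $Q$, so $\diamondsuit(F)$ satisfies (\ref{wt}) and (\ref{cov}).

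An element of $M_g^r$ is determined by its values on triples over $R$. Indeed, these values determine it on affine open parts of the smooth moduli scheme of triples with level structure. Every triple is pulled back from there after an \'etale cover, and one concludes by descent as in \cite{BV}, proof of Prop.~3.

We now work in case (S), where $P_i=P_K$ for all $i$. Let $\nu$ be the multiplier character of $G$, and let $v$ be the standard column basis of $L$. For $h\in P$ define $\lambda(h)\in\GL_g$ by $h(v)=\lambda(h)v$. Let $\kappa(e)$ be the multiplier of a frame $e$. For $f\in\I^r_g(\tau)$ put
$$\tilde f(A,\theta,e):=\kappa(e)^{-s}f(A,\theta,e(v)).$$
Pulling back by an isogeny as in (\ref{cov}) multiplies $\kappa$ by $d$. So $\tilde f$ is invariant under these isogenies and their inverses, and hence under $\mathcal H$. By (\ref{wt}) we have $\tilde f\in\I^r(\rho)$, where
$$\rho(h_0,\ldots,h_r)^{-1}:=\nu(h_0)^{-s}\,\tau(\lambda(h_0),\ldots,\lambda(h_r)).$$

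Theorem \ref{T1} gives $\tilde f=\tilde F(b_1,\ldots,b_r)$ for a unique $\tilde F\in\mathbb J^r(\rho)$. The function
$$\nu(\beta_0)^s\,\tilde F(\beta_0^{-1}\beta_1,\ldots,\beta_0^{-1}\beta_r)$$
on $G_K^{r+1}$ depends only on the bases $\Omega_i:=\beta_i(v)$ of Lagrangians. It is $\Sp_{2g}$-invariant and $\tau$-equivariant. By Proposition \ref{P3} (a), it is given by a unique equivariant $F\in\mathbb B^r\otimes E$, evaluated at $Q^{ij}=\psi(\Omega_i,\Omega_j^\t)$.

Every triple over $R$ has a frame with $\kappa(e)=1$ and $e(v)=\omega$. For such a frame $e(b_iv)=\Phi^i\omega$, so $f=\diamondsuit(F)$. Conversely, if we start with an equivariant $F$ and take $f=\diamondsuit(F)$, the construction returns $F$. This proves Theorem \ref{T2}.

Parts (a) and (b) of Theorem \ref{T3} follow by taking $\tau=\prod\det(\lambda_i)^{m_i}$ and applying Propositions \ref{P3} and \ref{P4}. If $g|m|$ is odd, there is no non-zero element of weight $m$ in $\mathbb B^r$, because the entries of $Q$ are quadratic in the $\Omega_i$. \qed

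\subsection{The integral structure}\label{S36}
We recall what we need from the Serre--Tate expansion theory of \cite{BV}. Let $q$ be the symmetric matrix of Serre--Tate parameters. Let $S^r_{\rm for}$ be the $p$-adic completion of $R[[q_{ij}-1]][q',\ldots,q^{(r)}]$, and put $\Psi:=p^{-1}(\phi-p)\log q$, entrywise.

\medskip{\bf (E1)} The expansion maps embed $\I_g^r(w_m)$ and $\I^r_{g,\ord}(w_m)$ into $S^r_{\rm for}$ with torsion free cokernels (\cite{BV}, Prop.~3 (b)).

\smallskip{\bf (E2)} The expansion of $f^i$ is $\sum_{l=0}^{i-1}p^{i-1-l}\phi^l(\Psi)$ (\cite{BV}, Thm.~2).

\smallskip{\bf (E3)} The expansion of each $f\in\I^r_{g,\ord}(w_m)$ is a polynomial over $K$ in the entries of $\Psi,\ldots,\phi^{r-1}(\Psi)$ (\cite{BV}, Rm.~23 (a)).

\smallskip{\bf (E4)} For $r\geq2$ we have $\trdeg_R(\I^r_{g,\ord})=rn-g^2+r+1$ (\cite{BV}, Thm.~16 (b)).

\begin{lemma}\label{L4}
The homomorphism $R[\Xi,\ldots,\Xi^{(r-1)}]\to S^r_{\rm for}$ given by $\Xi^{(l)}\mapsto\delta^l\Psi$ is injective modulo $p$.
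\end{lemma}

\begin{proof}
The logarithm maps $1+pR$ onto $pR$. For $p=2$ this follows from the surjectivity of $x\mapsto x-x^2$ on $k$. Moreover, $\phi-p$ is bijective on $R$. So, as the entries of $q$ run through $1+pR$, the matrix $\Psi$ runs through all symmetric matrices over $R$. The map $R\to k^r$ that sends $x$ to $(x,\delta x,\ldots,\delta^{r-1}x)$ modulo $p$ is onto. Hence a polynomial over $k$ in the kernel vanishes at every $k$-point, and so it is zero.
\end{proof}

By (E3) and Lemma \ref{L4}, each $f\in\I^r_{g,\ord}(w_m)\otimes K$ has expansion $f^\natural(\Psi)$ for a unique $\delta$-polynomial $f^\natural$ over $K$. By (E1) and Lemma \ref{L4}, the form $f$ is integral if and only if $f^\natural$ has coefficients in $R$. The same criterion holds for $\I^r_g(w_m)$. By (E2) and (\ref{nat}) we have $\diamondsuit(F)^\natural=F^\natural$. This proves Theorem \ref{T3} (c).

For $\I=\I^r_g$ or $\I^r_{g,\ord}$, we have also obtained a ring embedding
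\begin{equation}\label{emb}
\I\to R[\Xi,\ldots,\Xi^{(r-1)}][z_0^{\pm1},\ldots,z_r^{\pm1}],\qquad f\mapsto f^\natural z^m\quad\text{for }f\in\I(w_m),
\end{equation}
which remains injective modulo $p$.

\subsection{Proof of Theorem \ref{T4}}
Part (a) follows from Theorem \ref{T3} (a) and Proposition \ref{P4} (b).

We prove (b). By (a) and (E4), we have $\trdeg_{\I^r_g}(\I^r_{g,\ord})=n$ for all $r\geq3$. This gives the inequality $\leq$.

For the other inequality, let $\mathbb F^r$ be the function field of $\mathcal C^{r+1}$, where $\mathcal C$ is the affine cone over the Lagrangian Grassmannian. Complete $v$ to a symplectic basis $(v,v')$ with $\psi(v',v^\t)=1$. Write $\Omega_i=\lambda_i(v+Z_iv')$ with $Z_i$ symmetric. Then
$$Q^{ij}=\lambda_i(Z_i-Z_j)\lambda_j^\t,\qquad\mathbb F^r=K(Z_0,\ldots,Z_r,\det\lambda_0,\ldots,\det\lambda_r).$$
Identify $\phi^l(\Xi)$ with $p^l(Z_{l+1}-Z_l)$ and $z_i$ with $p^{-gi}\det\lambda_i$. The right-hand side of (\ref{nat}) then equals $p^{i+j}(Z_i-Z_j)$. So (\ref{emb}) embeds $\I^r_{g,\ord}$ into $\mathbb F^r$, compatibly with $r$, and on $\I^r_g$ it is the natural inclusion of the $\Sp_{2g}$-invariants.

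The Lie algebra $\mathfrak{sp}_{2g}$ acts on $\bigcup_r\mathbb F^r$ by derivations that kill $\I_g$. By Proposition \ref{P4} (b), its restrictions to $\mathbb F^3$ span an $\mathbb F^3$-vector space of dimension $g(2g+1)$. This number is the transcendence degree of $\mathbb F^3$ over $\Frac(\I_g^3)$. So they span all derivations of $\mathbb F^3$ over $\Frac(\I^3_g)$.

Choose $x_1,\ldots,x_n\in\I^3_{g,\ord}$ algebraically independent over $\I_g^3$. By the previous paragraph, there are $\xi_1,\ldots,\xi_n\in\mathfrak{sp}_{2g}$ with $\det(\xi_ix_j)\neq0$. As the $\xi_i$ kill the whole of $\I_g$, the $x_j$ are algebraically independent over $\I_g$. This proves (b).

To prove (c), give the field $\mathbb L:=K(\Xi,\ldots,\Xi^{(r-1)},z_0,\ldots,z_r)$ the Gauss valuation. Its residue field has the same transcendence degree over $k$ as $\mathbb L$ has over $K$. As (\ref{emb}) is injective modulo $p$, the residue field of the subfield $\Frac(\I)$ is $\Frac(\I\otimes_Rk)$. In each step of the tower $K\subset\Frac(\I)\subset\mathbb L$, the residual transcendence degree is at most the transcendence degree. The sum of these two inequalities is an equality, so both are equalities. \qed

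\subsection{Proof of Corollary \ref{C1}}
Each entry of $Q^{ij}$ has degree $1$ in $\lambda_i$ and degree $1$ in $\lambda_j$, with $i\neq j$. So a non-constant homogeneous element of $\I_g$ has weight $w_m$ with
$$m\geq0,\qquad|m|\geq2,\qquad2m_i\leq|m|\ \text{ for all }i.$$
The forms $\det(\diamondsuit(Q^{ij}))$ with $i\neq j$ are non-zero and have weight $-\phi^i-\phi^j$.

The weight $-1-\phi^r$ is neither a sum of two weights of non-constant forms nor a multiple of $\phi$. So a homogeneous generating set as in (a) must contain an element of this weight for every $r\geq1$. This proves (a).

If $g$ is odd, then $|m|$ is even. An $m\geq0$ with $|m|$ even and $2m_i\leq|m|$ for all $i$ is a sum of vectors with exactly two non-zero entries, both equal to $1$: subtract $1$ from two largest entries and use induction. If $g$ is even, then Proposition \ref{P4} (d) provides a non-zero form with $|m|$ odd. This proves (b).

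In (c), the representation $\tau$ is a tensor product of two standard or dual standard representations, of the $i$-th and $j$-th factors. The degrees in the $\lambda_i$ force $F$ to be linear in $Q^{ij}$ in weight $(\phi^i,\phi^j)$, constant in weight $\pm(\phi^i,-\phi^i)$, and zero otherwise. Schur's lemma completes the proof. \qed

\subsection{Proof of Theorem \ref{T5}}
Take $\Delta$ as in Proposition \ref{P4} (c), multiplied by a suitable power of $p$. Put $H:=H^1_{\rm dR}(A/R)\otimes K$, and let $L_i\subset H$ be the span of $\Phi^i\omega$. Define $H'$, $\Phi'$ and $L_i'$ similarly. By Theorem \ref{T3} (a), the values at $x$ of the elements of $\I^r_g$ are the values of the $\Sp_{2g}$-invariants at the point $(\wedge^g\Phi^i\omega)_{0\leq i\leq r}$ of $\mathcal C^{r+1}$.

An isogeny as in (ii) gives a similitude $H\to H'$ that maps each $L_i$ onto $L_i'$. Over $\overline K$ it can be rescaled to an isometry. This gives (i).

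Assume (i). After rescaling by the $c_i$, the two points of $\mathcal C^{r+1}$ have the same invariants. They lie in the locus $\Delta\neq0$. On this locus all stabilizers are finite, so all orbits are closed. Hence the two points lie in the same orbit, and there is a similitude $h:H_{\overline K}\to H'_{\overline K}$ with $hL_i=L_i'$ for $i\leq r$. The conditions for $i\leq4$ determine $h$ up to a scalar. By Hilbert's Theorem 90 we can therefore take $h$ to be defined over $K$.

As $r\geq5$, the $K$-linear similitude $\Phi'^{-1}h\Phi$ also maps $L_i$ onto $L_i'$ for $i\leq4$. So it equals $ch$ for some $c\in K^\times$. Comparing multipliers shows that $c\in R^\times$. Choose $u\in R^\times$ with $u=c\,\phi^{-1}(u)$, which is possible because $k$ is algebraically closed. Then $uh$ commutes with Frobenius and respects the Hodge filtrations. Its multiplier is fixed by $\phi$, so it lies in $\mathbb Q_p^\times$. By Dieudonn\'e theory and Grothendieck--Messing theory, a $p$-power multiple of $uh$ comes from an isogeny over $R$. This gives (ii). \qed

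\section{Background and required results in GIT}\label{S4}

All groups and varieties in this section are over $K$. Geometric assertions are checked over $\overline K$.

\subsection{Equivariant germs}

\begin{prop}\label{P2}
Let $G$ be a split connected reductive group with Borel pair $T\subset B$. Let $P_0,\ldots,P_r$ be parabolic subgroups that contain $B$, and let $\rho$ be an algebraic representation of their product on $E$. Let $F$ be an $E$-valued formal function at a point $\mathbf c\in T(K)^r$ of $G^r$ that satisfies the infinitesimal form of (\ref{eqv}). Then $F$ is the germ of a regular map $G^r\to E$ that satisfies (\ref{eqv}).
\end{prop}

\begin{proof}
In characteristic $0$, the hypothesis means that (\ref{eqv}) holds for the formal groups of the $P_i$. Let $U_i$ be the unipotent radical of the parabolic subgroup opposite to $P_i$ with respect to $T$. The open subset $\mathcal U:=\prod_{i=1}^rU_iP_i$ of $G^r$ contains $\mathbf c$. Equivariance under $P_1,\ldots,P_r$ gives
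$$F(u_1h_1,\ldots,u_rh_r)=\rho(1,h_1,\ldots,h_r)^{-1}F_0(u_1,\ldots,u_r),$$
where $F_0$ is a formal function at the identity of $\prod U_i$. Equivariance under $T\subset P_0$ then gives, for $t$ in the formal group of $T$,
$$F_0(t^{-1}u_1t,\ldots,t^{-1}u_rt)=\rho(t,\ldots,t)^{-1}F_0(u_1,\ldots,u_r).$$

Restrict this identity to a strictly dominant cocharacter. All root coordinates on the $U_i$ then have positive weights, while $E$ has only finitely many weights. So $F_0$ is a polynomial, and $F$ is the germ of a regular map on $\mathcal U$.

This rational map on $G^r$ is infinitesimally equivariant. It therefore satisfies (\ref{eqv}), because the $P_i$ are connected. Its polar set is thus the inverse image of a closed $B$-stable subset of the projective variety $\prod_{i=1}^rG/P_i$. This subset misses the base point, which is the only $B$-fixed point. By Borel's fixed point theorem it is empty.
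\end{proof}

\subsection{Tuples of isotropic frames}
Let $\mathcal N\subset V_K^g$ be the scheme of columns of $g$ pairwise orthogonal vectors in the $2g$-dimensional symplectic space $(V_K,\psi)$. Let $\mathcal N^\circ$ be the open subscheme on which the vectors are linearly independent.

\begin{prop}\label{P3}
The following two properties hold:

\smallskip{\bf (a)} The rule $Q^{ij}\mapsto\psi(\Omega_i,\Omega_j^\t)$ identifies $\mathbb B^r$ with $\OO((\mathcal N^\circ)^{r+1})^{\Sp_{2g}}$.

\smallskip{\bf (b)} For $m\geq0$ with $g|m|$ even, the coefficients of $\Pf_m$ span the subspace of $\mathbb B^r$ of weight $\prod\det(\lambda_i)^{m_i}$.
\end{prop}

\begin{proof}
The scheme $\mathcal N$ is cut out by $\binom g2$ equations, whose differentials are independent along $\mathcal N^\circ$. The locus of rank $j$ has dimension $j(2g-j)-\binom j2+gj$. For $j=g-c$ this equals $\dim\mathcal N^\circ-c(3c+1)/2$. Hence $\mathcal N^{r+1}$ is a complete intersection, and the complement of the smooth open subset $(\mathcal N^\circ)^{r+1}$ has codimension at least $2$. So $\mathcal N^{r+1}$ is normal and has the same regular functions as $(\mathcal N^\circ)^{r+1}$.

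By the fundamental theorems for $\Sp_{2g}$ (\cite{We}, Ch.~VI), the invariants of $V_K^{g(r+1)}$ are generated by the pairings, and the relations are generated by the Pfaffians of size $2g+2$. The equations of $\mathcal N^{r+1}$ are themselves invariants, namely the entries of the diagonal blocks. Part (a) follows by applying the Reynolds operator.

We prove (b). The coefficients of $\Pf_m$ have the stated weight. By complete reducibility it suffices to show that they span the corresponding subspace of $K[Q]$. By the first fundamental theorem for $\SL_g$, this subspace is spanned by the complete contractions of copies of the $Q^{ij}$ with determinant tensors. There is one determinant tensor for each $u\in\{1,\ldots,|m|\}$, and it belongs to the $\chi(u)$-th factor.

Suppose that $n_{uv}$ copies join $u$ to $v$, and let $\varepsilon_u$ be columns of $g$ anticommuting variables. Up to sign, the contraction is the coefficient of the product of all the variables in
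$$\prod_{u<v}\big(\varepsilon_u^\t Q^{\chi(u)\chi(v)}\varepsilon_v\big)^{n_{uv}}.$$
On the other hand, $\Pf_m$ is the same coefficient in $\exp\big(\sum_{u<v}\Lambda_{uv}\varepsilon_u^\t Q^{\chi(u)\chi(v)}\varepsilon_v\big)$. So the contraction is $\pm\prod n_{uv}!$ times the coefficient of $\prod\Lambda_{uv}^{n_{uv}}$ in $\Pf_m$.
\end{proof}

\subsection{Tuples of Lagrangians}
The cone $\mathcal C$ has dimension $n+1$ and coordinate ring $\OO(\mathcal N^\circ)^{\SL_g}=\bigoplus_{l\geq0}V_l$. Put $\mathbb D^r:=\OO(\mathcal C^{r+1})^{\Sp_{2g}}$. By Proposition \ref{P3} (a), this ring is $(\mathbb B^r)^{\SL_g^{r+1}}$.

\begin{prop}\label{P4}
The following four properties hold:

\smallskip{\bf (a)} The ring $\mathbb D^r$ is a finitely generated unique factorization domain. Its fraction field is the field of $\Sp_{2g}$-invariant rational functions on $\mathcal C^{r+1}$.

\smallskip{\bf (b)} We have $\dim\mathbb D^1=1$ and $\dim\mathbb D^2=3$. For $r\geq3$, the generic stabilizer on $\mathcal C^{r+1}$ is finite and $\dim\mathbb D^r=(r+1)(n+1)-g(2g+1)$.

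\smallskip{\bf (c)} There is a non-zero homogeneous $\Delta\in\mathbb D^4$ with the following property. At each point where $\Delta\neq0$, the five vectors are non-zero and the five Lagrangians have stabilizer $\{\pm1\}$.

\smallskip{\bf (d)} If $g$ is even, then $\mathbb D^4$ has a non-zero element of odd total degree $|m|$.
\end{prop}

\begin{proof}
The ring $\OO(\mathcal C^{r+1})$ is the Cox ring of a product of Lagrangian Grassmannians. It is factorial and its units are constant. As $\Sp_{2g}$ is connected and semisimple, (a) is standard (see \cite{PV}, Sect.~3). By Rosenlicht's theorem, $\dim\mathbb D^r$ is the codimension of a general orbit.

Two transversal Lagrangians have stabilizer $\GL_g$. Each further general Lagrangian is the graph of a symmetric matrix, on which $\GL_g$ acts by congruence. We can take the third to be the identity matrix, which has stabilizer $\mathrm O_g$. We can then take the fourth to be diagonal with distinct entries, which has stabilizer $\{\pm1\}^g$. A fifth with no zero entry leaves $\{\pm1\}$. On $\mathcal C^2$ and $\mathcal C^3$ the generic stabilizers are therefore $\SL_g$ and $\mathrm{SO}_g$. Counting dimensions proves (b).

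The points with the property in (c) contain a dense open subset $\mathcal U\subset\mathcal C^5$ that is stable under $\Sp_{2g}\times\mathbb G_m^5$. By Popov's criterion \cite{Po}, if a semisimple group acts on a factorial affine variety with finite generic stabilizer, then general orbits are closed. So $\mathcal U$ contains a closed orbit, and some non-zero invariant vanishes on $\mathcal C^5\setminus\mathcal U$. Any non-zero homogeneous component of this invariant has the property required in (c).

If (d) failed, a general point $x\in\mathcal C^5$ would have the same invariants as $-x$. By (a) and Rosenlicht's theorem, we would have $-x=\gamma x$ for some $\gamma\in\Sp_{2g}$. This $\gamma$ fixes five general Lagrangians, so $\gamma=\pm1$. But for even $g$ these two elements act trivially on $\mathcal C\subset\wedge^gV_K$, a contradiction.
\end{proof}

\end{document}
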